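\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A Converse to the Generalized Unitarity Relations for Complex and $\PT$-Symmetric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized unitarity relations of one-dimensional scattering are necessary conditions on the scattering matrix. We prove that, together with explicit regularity and analyticity conditions, they are also sufficient up to a phase. After multiplication by a rational scalar of unit modulus, every matrix satisfying these conditions is the exact scattering matrix, at all wavenumbers, of a smooth and rapidly decaying potential. The potential can be taken $\PT$-symmetric if the data are. We make no smallness, genericity, or solvability assumption, and we allow spectral singularities that are infinite in number or order. The phase factor can be made arbitrarily close to one away from $k=0$, but an example shows that it cannot be dropped. As applications, we show that pseudo-unitarity is the only relation among the reflection and transmission coefficients of $\PT$-symmetric potentials, and we determine exactly which pairs of sets occur as the lasing and antilasing wavenumbers of a Schwartz potential.
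\end{abstract}

{\small\tableofcontents}

\section{Basic setup and the realization problem}

Consider the Schr\"odinger equation
\be
-\psi''(x)+v(x)\psi(x)=k^2\psi(x),
\label{sch}
\ee
where $v$ belongs to the space $\sS$ of complex-valued Schwartz functions on $\R$. We call such a $v$ a {\em Schwartz potential}. It is {\em $\PT$-symmetric} if $v(-x)^*=v(x)$. For real $k\neq0$, a solution of (\ref{sch}) behaves as $A_\pm e^{ikx}+B_\pm e^{-ikx}$ for $x\to\pm\infty$, and the transfer matrix $\bM(k)$ maps $(A_-,B_-)$ to $(A_+,B_+)$. The transmission amplitude, the left and right reflection amplitudes, and the scattering matrix are
\[
\ft=\frac1{M_{22}},\qquad \fr_l=-\frac{M_{21}}{M_{22}},\qquad \fr_r=\frac{M_{12}}{M_{22}},\qquad
\bS=\begin{bmatrix}\ft&\fr_r\\ \fr_l&\ft\end{bmatrix}.
\]

Mostafazadeh \cite{source} gives a systematic account of the constraints on these quantities. For potentials they read
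\be
\det\bM=1,\qquad M_{11}(k)=M_{22}(-k),\qquad M_{21}(k)=M_{12}(-k),
\label{known}
\ee
and $\PT$-symmetry adds $\bM^*=\bM^{-1}$, where the asterisk denotes entrywise conjugation. They lead to the generalized unitarity relation \cite{m2014,m2017},
\be
\ft(k)\ft(-k)+\fr_{l/r}(k)\fr_{l/r}(-k)=1,
\label{gu}
\ee
and, in the $\PT$-symmetric case, to the self-duality of spectral singularities and the pseudo-unitarity relation of Ge, Chong, and Stone \cite{ge},
\be
|\ft|^2\pm|\fr_l\fr_r|=1.
\label{pu}
\ee
These results do not say whether data obeying them come from a potential, or whether further relations remain to be found.

For real potentials this realization problem is solved by classical inverse scattering theory \cite{faddeev,dt,marchenko}, where positivity makes the Marchenko equation uniquely solvable. Complex potentials lack this positivity. Their inverse problem has been studied for exponentially decaying potentials \cite{lyantse,blashchak}, for generic data \cite{bdt}, and, for first-order systems and higher-order operators, with arbitrary spectral singularities \cite{zhou,dz}. To our knowledge, the available existence theorems for general complex data either assume that the reconstruction equation is solvable at every $x$ or require small or generic data. Neither kind of theorem guarantees that a prescribed reflection and transmission spectrum can be realized. Exact realization is known at a single wavenumber \cite{blocks}.

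Our main result, Theorem~\ref{main}, removes these hypotheses at the cost of a rational overall phase in $\bS$, which leaves every reflection and transmission coefficient unchanged. We measure the failure of the Marchenko equation at $x$ by an integer $m(x)$ and show that this integer is bounded. We then show that adding a suitable pair of complex-conjugate eigenvalues lowers it at all points where it is positive, without raising it anywhere else.

\section{Admissible transfer matrices}
\label{S2}

Let $\Pi:=\{k\in\C\,|\,\IM k\geq0\}$. A function on a relatively open subset of $\Pi$ is {\em of class $A^\infty$} if it is holomorphic above the real axis and $C^\infty$ up to it. Let $\sS_+$ be the space of restrictions of Schwartz functions to $[0,\infty)$, and let $\cO$ consist of the functions
\be
n(k)=p(k)+\hat\phi(k),\qquad \hat\phi(k):=\int_0^\infty\phi(y)e^{iky}dy,
\label{O}
\ee
with $p$ a polynomial and $\phi\in\sS_+$. By integration by parts and the Paley--Wiener theorem, these are the $A^\infty$ functions on $\Pi$ for which some $k^{-d}n(k)$ is a smooth function of $1/k$ near infinity. We write $\deg n$ for the leading exponent in the expansion of $n$ at infinity. It may be negative, and it is $-\infty$ if the expansion vanishes. The set $\cO$ is an algebra. A quotient of two of its elements lies in $\cO$ if it is $A^\infty$ on $\Pi$ and the denominator has finite degree. We also set
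\[
\breve f(k):=f(-k),\qquad f^\sharp(k):=f(-k^*)^*.
\]

We need the following standard properties of the Jost solutions $\psi_\pm(k,x)=e^{\pm ikx}n_\pm(k,x)$ of a Schwartz potential. They follow from the Volterra equations in \cite{dt,marchenko}, whose analysis does not use the reality of $v$. We have $n_\pm=1+\hat\phi_\pm$, where $\phi_\pm\in\sS_+$ depends smoothly on $x$ and tends to zero as $x\to\pm\infty$. Moreover, all $k$- and $x$-derivatives of $n_\pm$ grow at most polynomially in $x$, uniformly for real $k$.

Introduce $a:=M_{22}$, $b:=M_{12}$, $w:=2ika$, and $s:=2ikb$. By (\ref{known}),
\be
\bM=\frac1{2ik}\begin{bmatrix}-\breve w&s\\-\breve s&w\end{bmatrix},\qquad
\bS=\frac1w\begin{bmatrix}2ik&s\\ \breve s&2ik\end{bmatrix}.
\label{MS}
\ee
For real $k\neq0$ we have $\psi_-=a\breve\psi_++b\psi_+$. Hence
\[
w=\psi_-\psi_+'-\psi_+\psi_-',\qquad
s=\breve\psi_+\psi_-'-\breve\psi_+'\psi_-=\int_{-\infty}^\infty e^{-2ikx}v(x)n_-(k,x)\,dx,
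\]
where primes denote $x$-derivatives. These formulas and $\det\bM=1$ give:
\begin{itemize}
\item[(C1)] $w\in\cO$, $w=2ik+O(1)$ at infinity, $s\in\sS$, and $w(0)+s(0)=0$.
\item[(C2)] $w\breve w-s\breve s=4k^2$ on $\R$.
\end{itemize}
Condition (C2) is the relation (\ref{gu}) with its denominators cleared. It can also be written as $a\breve a-b\breve b=1$.

By (C1), $a$ and $b$ are smooth near every real zero of $w$, including $k=0$ if this is a zero. Choose $x_0$ so large that $\psi_+(k,x_0)$ has no zeros in $\Pi$, and put
\be
h(k):=\frac{\psi_-(k,x_0)}{\psi_+(k,x_0)},\qquad g(k):=-\frac{\psi_+(-k,x_0)}{\psi_+(k,x_0)}.
\label{htrue}
\ee
This yields a third condition:
\begin{itemize}
\item[(C3)] Near each real zero of $w$ we can write $b=h+ga$ on the real axis, where $g$ is smooth and $h$ is $A^\infty$ in a neighborhood of that zero in $\Pi$.
\end{itemize}
At a zero of finite order (C3) holds automatically, with $h$ a Taylor polynomial of $b$. It therefore matters only at zeros of infinite order.

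We call any pair $(w,s)$ obeying (C1)--(C3) {\em admissible}, with $a$, $b$, $\bM$, and $\bS$ defined from it as above. We call the pair {\em $\PT$-symmetric} if $\bM^*=\bM^{-1}$, that is, if $w^\sharp=w$ and $s$ is real. We have shown the following.

\begin{theorem}
The pair $(w,s)$ of a Schwartz potential is admissible. It is $\PT$-symmetric if the potential is.
\label{nec}
\end{theorem}

From now on $(w,s)$ is an arbitrary admissible pair, and $Z$ is the zero set of $w$ in $\Pi$. This set is compact, its nonreal points are isolated, and $Z\cap\R$ contains no interval. In place of the usual norming constants we use a {\em norming function}. By this we mean a zero-free $A^\infty$ function $h$ on a neighborhood $U$ of $Z$ in $\Pi$ such that
\be
b=h+ga~~\mbox{on $U\cap\R$},\qquad \mbox{$g$ is smooth},\qquad \mbox{$g(0)=-1$ if $0\in Z$}.
\label{norming}
\ee
If $0\notin Z$, we take $0\notin U$.

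Norming functions always exist. Cover $Z\cap\R$ by finitely many small disjoint rectangles standing on the real axis, such that their boundaries in $\Pi$ miss $Z$ and (C3) holds on each. If $0\in Z$, we arrange $g(0)=-1$ by adding a constant multiple of $a$ to $h$ near $0$. At a real zero $k_0\neq0$, (C2) gives $b(k_0)b(-k_0)=-1$, so $h(k_0)=b(k_0)\neq0$. If $0\in Z$, then $h(0)=a(0)+b(0)$, which is nonzero because $a(0)^2-b(0)^2=1$. After refining the cover, $h$ is therefore zero-free. Only finitely many points of $Z$ remain uncovered, and we set $h=1$ near them.

Substituting (\ref{norming}) in $a\breve a-b\breve b=1$, we find
\be
-\breve b=\frac1h+\tilde g\,a,\qquad \tilde g:=\frac{g\breve b-\breve a}{h},
\label{mirror}
\ee
with $\tilde g(0)=-1$ if $0\in Z$. Since $\breve s/2ik=-\breve b$, the pair $(w,\breve s)$ is admissible and has the norming function $1/h$. We call $(w,\breve s,1/h)$ the {\em mirror data}.

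If $(w,s)$ is $\PT$-symmetric, we can in addition arrange that
\be
hh^\sharp=1.
\label{hPT}
\ee
Indeed, applying $\sharp$ to (\ref{norming}) gives $-\breve b=h^\sharp+g^\sharp a$. Comparison with (\ref{mirror}) shows that $hh^\sharp=1+\gamma a$ on the real axis, where $\gamma:=h(\tilde g-g^\sharp)$ is smooth and $\gamma(0)=0$ if $0\in Z$. Thus $hh^\sharp=1$ on $Z\cap\R$. On a small symmetric neighborhood of this set we replace $h$ by $h(hh^\sharp)^{-1/2}$, using the principal root. This changes $h$ on the real axis by a smooth multiple of $\gamma a$, so it preserves (\ref{norming}). Setting $h=1$ near the remaining points of $Z$, we obtain (\ref{hPT}).

\section{Jost pairs and the Marchenko equation}
\label{S3}

Fix $(w,s,h)$ and $x\in\R$. We call $n=(n_+,n_-)\in\cO^2$ a {\em Jost pair at $x$} if the functions $\psi_\pm(k):=e^{\pm ikx}n_\pm(k)$ satisfy
\begin{align}
&2ik\,\psi_-=w\,\breve\psi_++s\,\psi_+\quad\mbox{on $\R$},\label{A}\\
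&(\psi_--h\psi_+)/w\quad\mbox{extends to an $A^\infty$ function near $Z$}.\label{B}
\end{align}
Jost pairs form a vector space that is closed under multiplication by $k^2$. By (\ref{A}), $n_+$ determines $n_-$ and they have the same degree, which we call the degree of the pair.

Combining (\ref{A}), its image under $k\to-k$, and (C2) gives $2ik\psi_+=w\breve\psi_-+\breve s\psi_-$. Therefore {\em $(n_+,n_-)$ is a Jost pair at $x$ if and only if $(n_-,n_+)$ is a Jost pair at $-x$ for the mirror data.}

The usual Marchenko kernel involves the Fourier transform of $s/w$, which is singular at a spectral singularity. To avoid this, choose a smooth function $\chi$ on $\Pi$ that has compact support in $U$ and equals $1$ near $Z$, and define
\[
G:=\frac{s-2ik\chi h}{w}\quad\mbox{on $\R$},\qquad
\rho:=\frac{2ikh\,\bar\partial\chi}{w}\quad\mbox{on $\Pi$},
\]
where $\bar\partial:=\partial/\partial k^*$. The function $\rho$ is smooth and compactly supported. By (C1) and (\ref{norming}), $G\in\sS$ and $G(0)=-1$. Let
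\[
\Lambda[f]:=\frac1{2\pi}\int_\R G(q)f(q)\,dq+\frac i\pi\iint_\Pi\rho(q)f(q)\,d^2q,
\]
\[
F(y):=\Lambda[e^{iqy}],\qquad (\cC f)(k):=-i\Lambda\!\left[\frac{f(q)}{q-k}\right].
\]
The function $F$ is smooth on $\R$. Integration by parts in $\RE q$ shows that it decays rapidly, with all its derivatives, as $y\to+\infty$.

Take $f:=e^{2ikx}n_+$ with $n_+=p+\hat\phi\in\cO$. By the Plemelj and Cauchy--Pompeiu formulas and the boundary regularity of Cauchy transforms \cite{bell}, $\cC f$ is smooth up to the real axis from both sides, and its upper boundary value exceeds the lower one by $Gf$. It satisfies $\bar\partial\,\cC f=-\rho f$ above the axis and is holomorphic below it. In each half-plane it is a smooth function of $1/k$ that vanishes at infinity.

Suppose that $n$ is a Jost pair, and put
\be
\nu:=\frac{2ik(n_--\chi hf)}{w}.
\label{nu}
\ee
By (\ref{B}), $\nu$ is smooth on $\Pi$ and $\bar\partial\nu=-\rho f$. By (\ref{A}), $\nu-\breve n_+=Gf$ on $\R$. The function that equals $\nu$ above the axis and $\breve n_+$ below it therefore differs from $\cC f$ by an entire function of polynomial growth. The behavior at infinity in the lower half-plane identifies this difference with $\breve p$. Hence, for $\IM k>0$,
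\be
\nu(k)=p(-k)+(\cC f)(k),\qquad n_+(k)=p(k)+(\cC f)(-k).
\label{cauchy}
\ee
Because $i/(q+k)=\int_0^\infty e^{i(q+k)y}dy$, the second equation is equivalent to the Marchenko equation
\be
\phi(y)+(K_x\phi)(y)=-\big[p(-i\partial)F\big](2x+y),\qquad y\geq0,
\label{mar}
\ee
where
\[
(K_x\phi)(y):=\int_0^\infty F(2x+y+\xi)\phi(\xi)\,d\xi.
\]
The operator $K_x$ is Hilbert--Schmidt in $L^2(\R^+)$, depends smoothly on $x$, and maps $L^2(\R^+)$ continuously into $\sS_+$.

Conversely, let a polynomial $p$ and a function $\phi\in L^2(\R^+)$ satisfy (\ref{mar}). Then $\phi\in\sS_+$. Put $n_+:=p+\hat\phi$ and define $\nu$ by (\ref{cauchy}). On the real axis $\nu=\breve n_++Gf$, so $G(0)=-1$ gives $\nu(0)=0$. The function $w\nu+2ik\chi hf$ is annihilated by $\bar\partial$, belongs to $\cO$, and vanishes at $0$. It therefore equals $2ikn_-$ for some $n_-\in\cO$. The jump relation for $\nu$ now gives (\ref{A}). Near $Z$ the function $\nu$ is $A^\infty$ and the quotient in (\ref{B}) equals $e^{-ikx}\nu/2ik$, so (\ref{B}) holds as well. We arrive at the following correspondence.

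\begin{theorem}
The relation $n_+=p+\hat\phi$ defines a linear bijection between the Jost pairs at $x$ and the solutions $(p,\phi)$ of (\ref{mar}) with $\phi\in L^2(\R^+)$.
\label{corr}
\end{theorem}

\section{The defect and reconstruction of the potential}
\label{S4}

For two Jost pairs $n$ and $\ell$ at the same point, define
\[
[n,\ell]:=\frac{n_-\ell_+-n_+\ell_-}{w}.
\]
By (\ref{B}) this belongs to $\cO$. By (\ref{A}) it equals $(\breve n_+\ell_+-n_+\breve\ell_+)/2ik$ on $\R$, which is even. It therefore extends to an even entire function of polynomial growth, that is, to a polynomial in $k^2$. If $n$ and $\ell$ have degrees $d_1$ and $d_2$ of opposite parity, the leading terms do not cancel and $[n,\ell]$ has degree exactly $d_1+d_2-1$. In particular,
\be
d_1+d_2\geq1.
\label{lower}
\ee

Let $V_d$ be the space of Jost pairs of degree at most $d$. By Theorem~\ref{corr}, $V_{-1}\cong\ker(I+K_x)$ is finite-dimensional. For $d\geq0$, $V_d$ is the kernel of a Fredholm operator of index $d+1$, so
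\be
\dim V_d\geq d+1.
\label{index}
\ee
Since $\dim(V_d/V_{d-1})\leq1$, the finite degrees that occur are bounded below and include all large integers. In particular, some two pairs have a nonzero bracket. A pair of degree $-\infty$ has zero bracket with both of these and hence vanishes. Thus $\dim V_d$ is the number of degrees not exceeding $d$ that occur.

Let $d_1$ and $d_2$ be the least even and the least odd degree that occur. Multiplication by $k^2$ produces all higher degrees of the same parities. For large $d$ this gives $\dim V_d=d+(3-d_1-d_2)/2$, and (\ref{index}) implies $d_1+d_2\leq1$. By (\ref{lower}) equality holds. The two least degrees are therefore $-m$ and $m+1$ for an integer $m=m(x)\geq0$, which we call the {\em defect} at $x$.\footnote{This is a form of the Birkhoff--Grothendieck splitting. The connection between such degrees and the poles of reconstructed potentials is familiar from the work of Segal and Wilson \cite{sw}.}

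Counting the negative degrees, we get
\[
\lceil m(x)/2\rceil=\dim\ker(I+K_x)\leq\|K_x\|^2_{\rm HS}=\int_0^\infty y\,|F(2x+y)|^2dy.
\]
Hence $m$ is bounded on $[0,\infty)$ and vanishes for large positive $x$. The mirror data have the defect $m(-x)$, so the same holds on the negative axis. Finally, any Jost pair can be reduced to zero by successively subtracting leading terms. We collect these facts in a theorem.

\begin{theorem}
At each $x$ there are Jost pairs $u$ and $\tilde u$, of degrees $-m(x)$ and $m(x)+1$, such that $[u,\tilde u]$ is a nonzero constant and every Jost pair has the form $P_1(k^2)u+P_2(k^2)\tilde u$ with polynomials $P_1,P_2$. The defect is bounded on $\R$ and vanishes for large $|x|$. It is zero exactly where $I+K_x$ is invertible.
\label{structure}
\end{theorem}

On the open set $\Omega:=\{x\,|\,m(x)=0\}$, let $n(k,x)$ be the unique Jost pair with $p=1$. By (\ref{nu})--(\ref{mar}), it depends smoothly on $x$, and so does the quotient in (\ref{B}). The coefficients in (\ref{A}) and (\ref{B}) do not involve $x$. Consequently the $x$-derivatives of $(\psi_+,\psi_-)$ also define Jost pairs. The first derivative has degree $1$. The pair defined by $\psi_\pm''+k^2\psi_\pm$ has the first component
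\[
n_+''+2ikn_+'=v(x)+O(1/k),\qquad v(x):=-2\,\partial_x\phi(0;x).
\]
Subtracting $v(x)n$ leaves a Jost pair of negative degree, which must vanish. Thus $\psi_\pm$ solve (\ref{sch}) on $\Omega$.

As $x\to+\infty$, $K_x$ and the right-hand side of (\ref{mar}) decay rapidly with all their $x$-derivatives. The same follows for $\phi$ and $v$, and $n_+\to1$. By (\ref{A}), $n_-\to1$ as $k\to\infty$. Hence $(n_-,n_+)$ is the normalized Jost pair of the mirror data at $-x$, and those data produce the potential $v(-x)$. It follows that $v$ and its derivatives also decay rapidly as $x\to-\infty$, and that $n_-\to1$ there.

If $\Omega=\R$, then $v$ is a Schwartz potential with Jost solutions $\psi_\pm$, and (\ref{A}) shows that its pair is $(w,s)$. The data $(w^\sharp,s^\sharp,h^\sharp)$ have the Jost pairs $(n_+^\sharp,n_-^\sharp)$ and produce $v(x)^*$. If $(w,s)$ is $\PT$-symmetric and (\ref{hPT}) holds, they coincide with the mirror data, so that $v(x)^*=v(-x)$.

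Conversely, suppose that $(w,s)$ comes from a Schwartz potential, and take $h$ from (\ref{htrue}). The solution $\psi_--h\psi_+$ vanishes at $x_0$ and has the derivative $-w/\psi_+(k,x_0)$ there. It is therefore $w$ times an $A^\infty$ function of $k$, and so is its $x$-derivative. In particular $\psi_-=h\psi_+$ on $Z$, so $h$ does not vanish near $Z$ and is a norming function. The Jost solutions and their derivatives give Jost pairs of degrees $0$ and $1$ at every $x$. One of these degrees has the parity of $m+1$, which forces $m=0$. This establishes an exact criterion.

\begin{theorem}
An admissible pair comes from a Schwartz potential if and only if it has a norming function whose defect vanishes identically. If the pair is $\PT$-symmetric and this norming function obeys (\ref{hPT}), the reconstructed potential is $\PT$-symmetric.
\label{criterion}
\end{theorem}

The criterion can fail. Let $\sigma\not\equiv0$ be a real smooth function with compact support in $\R^+$. The real symmetric Hilbert--Schmidt kernel $\sigma(k)\sigma(q)/(k+q)$ has a real eigenvalue $\lambda\neq0$ with a smooth eigenfunction $\varphi$. The pair
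\be
w=2ik,\qquad s=-4\pi k\,\sigma(k)^2/\lambda
\label{example}
\ee
is admissible and $\PT$-symmetric. It has $\ft=1$ and $\fr_l=0$ for all $k>0$. For $\IM k>0$ put
\[
n_\pm(k):=\int_0^\infty\frac{\sigma(q)\varphi(q)}{q\pm k}\,dq.
\]
Then $\sigma n_+=\lambda\varphi$, and the Plemelj formula gives $n_--\breve n_+=2\pi i\sigma\varphi=bn_+$. This is (\ref{A}) at $x=0$. Condition (\ref{B}) holds for every norming function, because $Z=\{0\}$, $h(0)=a(0)+b(0)=1$, and $n_-(0)=n_+(0)$. We have found a nonzero Jost pair of negative degree, so $m(0)>0$. Therefore {\em no Schwartz potential has the data (\ref{example})}.

\section{Removal of the defect and the realization theorem}
\label{S5}

Let $z_1=z$ lie in the open first quadrant, put $z_2:=-z^*$, and suppose that $z_1,z_2\notin Z$. Define
\[
Q(k):=(k+z_1)(k+z_2),\qquad B_z(k):=\frac{Q(-k)}{Q(k)}=\frac{(k-z)(k+z^*)}{(k+z)(k-z^*)}.
\]
Then $|B_z|=1$ on $\R$, $B_z\breve B_z=1$, $B_z^\sharp=B_z$, and $B_z(0)=B_z(\infty)=1$. Hence $(B_zw,s)$ is admissible. For any complex $c\neq0$ we obtain a norming function for it by keeping $h$ near $Z$ and using the constants $c$ near $z_1$ and $1/c^*$ near $z_2$. This step preserves $\PT$-symmetry and (\ref{hPT}).\footnote{On $\Omega$ it is a second-order Darboux transformation. That a Darboux transformation changes the index $m$ of a pole $m(m+1)/x^2$ by one is classical \cite{dg}. Here we need control at all real $x$ at once, with the two constants tied together by the symmetry.}

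Let $m_{\rm new}$ be the defect of the new data. Multiplication by $Q$ raises degrees by two. By (\ref{A}) and (\ref{B}), it maps the new Jost pairs bijectively onto those old Jost pairs that satisfy
\be
\psi_-(z_1)=c\,\psi_+(z_1),\qquad c^*\psi_-(z_2)=\psi_+(z_2).
\label{two}
\ee
Thus $2-m_{\rm new}(x)$ is the least degree of a nonzero old pair obeying (\ref{two}). We claim that for almost every $z$, and then for almost every $c$,
\be
m_{\rm new}(x)\leq\max\{m(x)-2,\,0\}\qquad\mbox{for all $x\in\R$}.
\label{drop}
\ee

{\em Points with $m(x)=m\geq1$.} Suppose that the pair $u$ of Theorem~\ref{structure} satisfies neither equation in (\ref{two}). If a nonzero pair $P_1u+P_2\tilde u$ satisfies both, then either $P_2\neq0$, or $P_2=0$ and $P_1$ vanishes at the distinct points $z_1^2$ and $z_2^2$. Its degree is then at least $\min\{m+1,4-m\}$, and (\ref{drop}) holds at $x$.

Because $[u,\tilde u]$ is a nonzero constant and $w(z_j)\neq0$, the numbers $u_\pm(z_j)$ are not both zero. It therefore suffices that $c$ and $1/c^*$ avoid the finite values of the ratios
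\be
e^{-2iz_jx}\,u_-(z_j)/u_+(z_j),\qquad j=1,2.
\label{ratio}
\ee
We show that, as $x$ varies, these values form a null set in $\C$.

The pairs of degree at most $-m$ have $p=0$ and $\phi^{(l)}(0)=0$ for $0\leq l\leq m-2$. They correspond to the kernel of the operator
\[
L_x\phi:=\Big((I+K_x)\phi,\ (K_x\phi)(0),\dots,(K_x\phi)^{(m-2)}(0)\Big)\in L^2(\R^+)\oplus\C^{m-1}.
\]
The self-adjoint operator $L_x^\dagger L_x$ is a compact perturbation of $I$ and depends smoothly on $x$. If $m(x_1)=m$, zero is a simple isolated eigenvalue of $L_{x_1}^\dagger L_{x_1}$. For $x$ near $x_1$, the Riesz projection gives a smooth family of eigenvectors $\phi_x$ for the single eigenvalue near zero. Whenever $m(x)=m$, this eigenvalue is zero and $\phi_x$ represents a nonzero multiple of $u$.

We may take $\chi$ to vanish near $z_j$. By (\ref{nu}) and (\ref{cauchy}), at such points $x$ and up to a common factor,
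\[
u_+(z_j)=\hat\phi_x(z_j),\qquad
u_-(z_j)=-ia(z_j)\int_0^\infty\Lambda\!\left[\frac{e^{iq(2x+y)}}{q-z_j}\right]\phi_x(y)\,dy.
\]
Both right-hand sides are smooth for all $x$ near $x_1$. Countably many such neighborhoods cover each level set of the defect. The values (\ref{ratio}) therefore lie on countably many smooth curves, which have zero area.

{\em Points with $m(x)=0$.} The pairs of degree at most $1$ are now spanned by $(\psi_+,\psi_-)$ and $(\psi_+',\psi_-')$, where $\psi_\pm$ are the normalized solutions of Section~\ref{S4}. For $\alpha,\beta\in\{+,-\}$ let
\[
\Gamma_{\alpha\beta}:=\psi_\alpha(z_1,x)\psi_\beta'(z_2,x)-\psi_\alpha'(z_1,x)\psi_\beta(z_2,x).
\]
The determinant of this matrix is a nonzero multiple of $w(z_1)w(z_2)$, so it is invertible. A nonzero pair of degree at most $1$ satisfies (\ref{two}) exactly when $c^*(\Gamma_{--}-c\,\Gamma_{+-})=\Gamma_{-+}-c\,\Gamma_{++}$. By invertibility the expression in parentheses cannot vanish at a solution. Hence (\ref{drop}) fails at $x$ exactly when
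\be
c^*=\mu_x(c):=\frac{\Gamma_{-+}-c\,\Gamma_{++}}{\Gamma_{--}-c\,\Gamma_{+-}}.
\label{mob}
\ee
An equation of this type can have a whole circle of solutions, and such circles could sweep out an open set as $x$ varies. We use the freedom in $z$ to exclude this.

Let
\[
\bA:=\begin{bmatrix}-\Gamma_{++}&\Gamma_{-+}\\-\Gamma_{+-}&\Gamma_{--}\end{bmatrix}
\]
be the matrix of the M\"obius map $\mu_x$. Every solution of (\ref{mob}) is a fixed point of the M\"obius map with matrix $\bA^*\bA$. If there are three solutions, this map is the identity. Then $\bA^*=\kappa\bA^{-1}$ for a scalar $\kappa$, and taking determinants gives $|\kappa|=|\det\bA|$. Comparing the upper left entries, we find
\be
|\Gamma_{++}|^2-|\Gamma_{--}|^2=0.
\label{degenerate}
\ee
For fixed $x\in\Omega$ the left-hand side is real-analytic in $z$ on the open quadrant. As $z\to\infty$ along $\arg z=\pi/4$,
\[
\Gamma_{\pm\pm}=\mp2i\,(\RE z)\,e^{\mp2x\IM z}\,[1+o(1)].
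\]
So for $x\neq0$ it is not identically zero, and (\ref{degenerate}) holds only on a null set of $z$. By Fubini's theorem, for almost every $z$ the equation (\ref{mob}) has at most two solutions for almost every $x\in\Omega$.

Fix such a $z$, and let $Y$ be the set of solutions $(x,c)$ of (\ref{mob}). The derivative of $c^*-\mu_x(c)$ with respect to $c^*$ is $1$, so its real or imaginary part has a nonzero gradient in the $c$-plane. By the implicit function theorem, $Y$ is locally contained in a smooth surface $(x,\tau)\mapsto(x,c(x,\tau))$, with $c(x,\tau)$ injective in the real parameter $\tau$. The parameters $(x,\tau)$ of the points of $Y$ form a measurable set whose sections are finite for almost every $x$. This set has zero area, and so does its image under the smooth map $(x,\tau)\mapsto c(x,\tau)$. Countably many such surfaces cover $Y$. Hence almost every $c$ solves (\ref{mob}) for no $x\in\Omega$, and the proof of (\ref{drop}) is complete.

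Since the defect is bounded, $N:=\lceil\max m/2\rceil$ such steps reduce it to zero everywhere. Theorem~\ref{criterion} then supplies a potential. By (\ref{MS}), each step divides $\bS$ by $B_z$. We have thus proved the converse of Theorem~\ref{nec}.

\begin{theorem}[Realization]
Let $(w,s)$ be an admissible pair with scattering matrix $\bS$, and let $D$ be a nonempty open subset of the open first quadrant. There are finitely many points $\zeta_1,\dots,\zeta_N\in D$, $N\geq0$, and a Schwartz potential whose pair is $(Bw,s)$, where
\[
B(k):=\prod_{j=1}^N\frac{(k-\zeta_j)(k+\zeta_j^*)}{(k+\zeta_j)(k-\zeta_j^*)}.
\]
Its scattering matrix is $\bS(k)/B(k)$. In particular, it has exactly the prescribed reflection and transmission coefficients for all $k\in\R^+$, and exactly the prescribed spectral singularities. If $(w,s)$ is $\PT$-symmetric, the potential can be chosen $\PT$-symmetric.
\label{main}
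\end{theorem}

The number $N$ does not depend on $D$. Taking $D$ near the origin, we can make $|B(k)-1|<\epsilon$ for all $k\geq\delta$, with any $\epsilon,\delta>0$. The example (\ref{example}) shows that we cannot always take $B=1$, even in the absence of spectral singularities.

\section{Completeness of the pseudo-unitarity relation}
\label{S6}

For a $\PT$-symmetric Schwartz potential, $s$ is real and (C2) reads $|w|^2=\Delta$, where $\Delta:=4k^2+s\breve s$. Consequently,
\be
|\ft(k)|^2=\frac{4k^2}{\Delta(k)},\qquad |\fr_r(k)|^2=\frac{s(k)^2}{\Delta(k)},\qquad |\fr_l(k)|^2=\frac{s(-k)^2}{\Delta(k)}.
\label{coeff}
\ee
These formulas parametrize the solutions of (\ref{pu}), the sign there being that of $s\breve s$. We now ask which functions $s$ occur.

Let $L$ be an even smooth function on $\R$ that is smooth in $1/k$ near infinity and vanishes there. Its Cauchy integral
\[
L_+(k):=\frac1{2\pi i}\int_\R\frac{L(q)}{q-k}\,dq,\qquad \IM k>0,
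\]
belongs to $\cO$, vanishes at infinity, and satisfies $L_++\breve L_+=L$ on $\R$. If $L$ is real, then $L_+^\sharp=L_+$.

Take any real $s\in\sS$ such that $\Delta\geq0$ and all zeros of $\Delta$ have finite order. These zeros are finite in number, of even order, and symmetric about $0$. Let $P$ be the monic real polynomial having the same zeros with half the multiplicities, and let $J$ be its degree. Define
\[
L:=\ln\frac{(k^2+1)^{J-1}\Delta}{4P^2},\qquad w:=2iP(k)(k+i)^{1-J}e^{L_+(k)}.
\]
Then $w\in\cO$, $w=2ik+O(1)$, $w^\sharp=w$, and $w\breve w=\Delta$. In particular $w(0)=\pm s(0)$. If $w(0)=s(0)\neq0$, we multiply $w$ by $(k-i)/(k+i)$, which reverses the sign of $w(0)$ and preserves the other properties. The pair $(w,s)$ is now admissible and $\PT$-symmetric, and Theorem~\ref{main} applies.

\begin{theorem}
Let $s$ be any real Schwartz function for which $4k^2+s(k)s(-k)$ is nonnegative and has no zero of infinite order. Then some $\PT$-symmetric Schwartz potential has the coefficients (\ref{coeff}) for all $k\in\R^+$.
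\label{fullband}
\end{theorem}

On a bounded band the conditions at $k=0$ and $k=\infty$ disappear. Let $\varrho_l$ and $\varrho_r$ be real smooth functions on $[k_1,k_2]\subset\R^+$ with $T:=1-\varrho_l\varrho_r>0$. Extend them to a slightly larger interval in $\R^+$ on which $T>0$. Choose a smooth cutoff $0\leq\chi_0\leq1$ that is supported there and equals $1$ on $[k_1,k_2]$. For $k\geq0$ put
\[
s(k):=\frac{2k\chi_0\varrho_r}{\sqrt T},\qquad s(-k):=\frac{2k\chi_0\varrho_l}{\sqrt T}.
\]
Then $\Delta=4k^2(1-\chi_0^2+\chi_0^2/T)$, whose only zero is a double zero at the origin. The preceding construction and (\ref{MS}) give the next result.

\begin{theorem}
For all real smooth functions $\varrho_l,\varrho_r$ on a compact interval in $\R^+$ with $\varrho_l\varrho_r<1$, there is a $\PT$-symmetric Schwartz potential whose scattering matrix on that interval is
\[
\bS=e^{i\theta}\begin{bmatrix}\sqrt{1-\varrho_l\varrho_r}&-i\varrho_r\\-i\varrho_l&\sqrt{1-\varrho_l\varrho_r}\end{bmatrix}
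\]
for some real function $\theta$.
\label{band}
\end{theorem}

By (\ref{MS}), every $\PT$-symmetric Schwartz potential without spectral singularities in the interval has a scattering matrix of this form. So apart from smoothness and $\ft\neq0$, {\em pseudo-unitarity is the only constraint on the reflection and transmission coefficients in a band}. In particular, no identity or inequality links their values at different wavenumbers. The phase $\theta$ cannot be prescribed as well, because the values of $\ft$ on any subinterval determine the analytic function $w$.

\section{Spectral singularities and their time-reversal}
\label{S7}

Let $E_+$ and $E_-$ be the sets of positive zeros of $M_{22}$ and $M_{11}$. Their squares are the spectral singularities and the time-reversed spectral singularities, which correspond to lasing and to coherent perfect absorption \cite{source}. Methods for placing a few such zeros at chosen wavenumbers are developed in \cite{klv,kz}. Konotop and Zezyulin \cite{kz} obtain up to three zeros, as well as zeros of second order, and leave open the problem of a systematic construction for an arbitrary number.

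We call $E\subset\R^+$ a {\em Carleson set} if $E\cup\{0\}$ is compact and $\ln\operatorname{dist}(k,E\cup\{0\})$ is locally integrable on $\R$. Finite sets are examples, and so is a middle-thirds Cantor set. The use of boundary zero sets of smooth analytic functions in the study of spectral singularities is due to Pavlov \cite{pavlov} and was developed by Hru\v{s}\v{c}ev \cite{hruscev}, both for operators on the half-line.

The known argument for necessity applies here as well. The function $|kw(k)|$ is locally bounded by a multiple of $\operatorname{dist}(k,E_+\cup\{0\})$, while $\ln|w|$ is locally integrable because $w/(k+i)$ is bounded and holomorphic above the axis. Hence $E_+$ is a Carleson set, and likewise $E_-$.

For the converse we use a theorem of Taylor and Williams \cite{tw} and Novinger \cite{novinger}: if $X$ is a closed subset of the unit circle and $\ln\operatorname{dist}(\cdot,X)$ is integrable on the circle, then some function that is holomorphic in the disc and $C^\infty$ on its closure has the zero set $X$, and all its derivatives vanish on $X$.

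Let $E_\pm$ be arbitrary Carleson sets. A Cayley transform gives $f\in\cO$ with $f(\infty)=1$ that has the zero set $E_+\cup\{0\}\cup(-E_-)$ and vanishes to infinite order at $0$. If $E_+=E_-$, we replace $f$ by $ff^\sharp$, so that $f^\sharp=f$. If $E_\pm$ are finite, we can instead start from the function obtained for empty $E_\pm$ and multiply it by any positive integer powers of $(k\mp k_j)/(k+i)$, with $k_j\in E_\pm$. This prescribes the orders of the zeros, and $f^\sharp=f$ still holds if the two sets and their orders agree.

Choose an even real smooth function $\chi_1$ of compact support that equals $1$ on a neighborhood of the set where $|f\breve f-1|\geq1/2$. Put
\[
L:=(1-\chi_1)\ln(f\breve f),\qquad a:=fe^{-L_+}.
\]
Then $a\in\cO$ has the same zeros as $f$, $a(\infty)=1$, and $1-a\breve a$ is supported in some interval $[-R,R]$. Let $\chi_2$ be a real smooth function of compact support that equals $1$ near $[0,R]$, and define
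\[
b(k):=\begin{cases}i\chi_2(k)&\mbox{for $k\geq0$},\\ i[1-a(k)a(-k)]&\mbox{for $k<0$}.\end{cases}
\]
Since $a$ vanishes to infinite order at $0$, $b$ is smooth. It has compact support and satisfies $a\breve a-b\breve b=1$. Condition (C3) holds with $h=i$ and the smooth function $g$ that equals $0$ for $k\geq0$ and $-i\breve a$ for $k<0$. Thus $(2ika,2ikb)$ is admissible, and it is $\PT$-symmetric if $f^\sharp=f$. Theorem~\ref{main} realizes it without changing the real zeros of $a$ or their orders. Together with the self-duality of spectral singularities under $\PT$-symmetry \cite{source}, this gives a complete classification.

\begin{theorem}
Two subsets $E_+$ and $E_-$ of $\R^+$ are the sets of positive zeros of $M_{22}$ and $M_{11}$ for some Schwartz potential if and only if both are Carleson sets. The potential can be chosen $\PT$-symmetric if and only if, in addition, $E_+=E_-$. For finite sets the orders of the zeros can be prescribed arbitrarily, subject to their equality for $M_{11}$ and $M_{22}$ in the $\PT$-symmetric case.
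\label{ss}
\end{theorem}

This answers the question of \cite{kz}, in the sense that the potential is obtained from the above data by solving linear equations of the form (\ref{mar}). It also shows that a smooth and rapidly decaying $\PT$-symmetric potential can have a Cantor set of self-dual spectral singularities.

\section{Summary and concluding remarks}

The generalized unitarity relations have so far served as necessary conditions. We have shown that, for Schwartz potentials, they form a complete set of constraints once they are supplemented by (C1) and (C3) and the scattering matrix is considered up to a rational overall phase. This holds with or without $\PT$-symmetry and with arbitrary spectral singularities. The only remaining obstruction to exact realization is the defect of Theorem~\ref{criterion}. It does occur, and finitely many added eigenvalues always remove it.

The added eigenvalues $\zeta_j^2$ and $\zeta_j^{*2}$ are nonreal, so each pair contributes a growing mode to the time-dependent problem. Its growth rate can be made as small as we wish by taking $D$ near the origin. Our potentials are local and energy-independent, and in general they have neither finite range nor a closed form. We have not treated the realization problem within the class of even potentials, or for potentials that obey only the Faddeev condition.

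\end{document}
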